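\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Id}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inte}{\int_{\R^3}}

\title{A Short Proof of Mass Concentration for Attractive Fermi
Schr\"odinger Systems with Ring-Shaped Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Li and Wu [arXiv:2603.05903] described the collapse of ground states for $N$
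attractive mass-critical fermions in a ring-shaped trap in $\R^3$, as the interaction
strength $a$ increases to the finite-rank Lieb-Thirring constant $a_N^*$. We give a short
proof of their theorem, with the same hypotheses and all of its conclusions. The blow-up
rate comes from the uncertainty principle, and the convergence of the rescaled ground
states in $H^1\cap L^\infty$ comes from one global $H^2$ estimate and a splitting of their
Gram matrix. The proof needs no concentration-compactness lemma, no dual Lieb-Thirring
inequality, no strict binding inequality, and no uniform decay of the ground states.
\end{abstract}

\section{Introduction}

Ultracold Fermi gases can be held in traps of many different shapes (cf. \cite{BDZ,GPS}),
and ring-shaped traps have been used to observe persistent currents of fermionic atoms
\cite{Cai,DelPace}. When the particles attract each other strongly enough, the
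corresponding nonlinear Schr\"odinger models predict that the gas collapses. A ring is a
degenerate setting for this phenomenon, because the trap exerts no force along its circle
of minima.

We consider the model of \cite{GLW}, which is a trapped mass-critical version of the one in
\cite{GLN}. For $u=(u_1,\cdots,u_N)\in H^1(\R^3,\CC^N)$, write
\[
\g_u:=\sum_{i=1}^N|u_i\rangle\langle u_i|,\qquad
\rho_{\g_u}=|u|^2:=\sum_{i=1}^N|u_i|^2,\qquad
G(u):=\big(\langle u_i,u_j\rangle_{L^2}\big)_{1\le i,j\le N}
\]
for the associated operator, density and Gram matrix. The operator $\g_u$ and the matrix
$G(u)$ are non-negative and have the same nonzero eigenvalues, with the same
multiplicities. Given a trap $V\ge0$ and an interaction strength $a>0$, the energy of $u$ is
\[
E_a(u):=\inte\Big(|\nabla u|^2+V(x)|u|^2-a|u|^{\frac{10}3}\Big)dx .
\]
It is finite when each $u_i$ lies in
$\cH:=\{v\in H^1(\R^3,\CC):\sqrt V v\in L^2(\R^3)\}$, and equals $+\infty$ otherwise. The
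Pauli principle requires the $u_i$ to be orthonormal, which leads to the problem
\begin{equation}\label{I}
I_a(N):=\inf_{u\in\cS}E_a(u),\qquad
\cS:=\big\{u\in H^1(\R^3,\CC^N):\ G(u)=\Id\big\}.
\end{equation}
As $E_a(u)$ depends only on $\g_u$, we call either of $u$ and $\g_u$ a minimizer.

The critical value of $a$ is the finite-rank Lieb-Thirring constant
\begin{equation}\label{a*}
a_N^*:=\inf\bigg\{\frac{\|\g_u\|^{\frac23}\inte|\nabla u|^2dx}{\inte|u|^{\frac{10}3}dx}:\
0\ne u\in H^1(\R^3,\CC^N)\bigg\}>0,
\end{equation}
where $\|\cdot\|$ is the operator norm. If $u$ attains this infimum, then $\g_u$ is called an
optimizer. Frank, Gontier and Lewin \cite[Theorem 6 (i), (ii)]{FGL21} proved that
optimizers exist, and that each of them is a multiple of a projection,
\begin{equation}\label{proj}
\g=\|\g\|\sum_{i=1}^R|Q_i\rangle\langle Q_i|,\qquad
\langle Q_i,Q_j\rangle_{L^2}=\delta_{ij},\qquad 1\le R\le N .
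\end{equation}
Moreover, the $Q_i$ can be chosen so that
\begin{equation}\label{Qeq}
\Big[-\Delta-\frac53a_N^*\Big(\sum_{j=1}^R|Q_j|^2\Big)^{\frac23}\Big]Q_i=\hat\mu_iQ_i
\ \ \text{in}\ \ \R^3,\qquad \hat\mu_1\le\cdots\le\hat\mu_R<0,
\end{equation}
the $\hat\mu_i$ being the $R$ lowest eigenvalues of the operator in brackets. An optimizer
with $R=N$ is said to be full-rank. By \cite[Theorem 6 (iii)]{FGL21}, all optimizers are
full-rank for infinitely many $N$, including $N=1,2$. Apart from textbook results, we shall
use only the existence of optimizers and \eqref{proj}--\eqref{Qeq}, which are also the
starting point of \cite{GLW}.

The Euler-Lagrange system of \eqref{I}, with its matrix of multipliers diagonalized, reads
\begin{equation}\label{NLS}
H_Vu_i:=\Big[-\Delta+V(x)-\frac53a|u|^{\frac43}\Big]u_i=\mu_iu_i\ \ \text{in}\ \ \R^3,
\qquad i=1,\cdots,N,
\end{equation}
where $H_V$ is defined through its quadratic form on $\cH$.

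\begin{Definition}[Ground states]
By a ground state of \eqref{NLS} we mean a solution $u\in\cS\cap\cH^N$ whose multipliers
$\mu_1<\mu_2\le\cdots\le\mu_N$ are the $N$ lowest eigenvalues of $H_V$, repeated according to
multiplicity.
\end{Definition}

The first theorem of \cite{GLW} identifies $a_N^*$ as the threshold for existence.

\begin{Theorem}[{\cite[Theorem 1.1]{GLW}}]\label{T1}
Let $V\in C(\R^3)$ satisfy $\min V=0$ and $V(x)\to\infty$ as $|x|\to\infty$.
\begin{enumerate}
\item[(1)] For $0<a<a_N^*$, the infimum $I_a(N)$ is attained at a ground state of
\eqref{NLS}.
\item[(2)] Assume that some optimizer of $a_N^*$ is full-rank. Then $I_a(N)$ is not attained
for any $a\ge a_N^*$. One has $I_a(N)=-\infty$ when $a>a_N^*$, and
$\lim_{a\nearrow a_N^*}I_a(N)=I_{a_N^*}(N)=0$.
\end{enumerate}
\end{Theorem}

The behavior of minimizers near such a threshold was determined for two-dimensional Bose
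gases by Guo and Seiringer \cite{GS}, and by Guo, Zeng and Zhou \cite{GZZ} in the case of a
ring. For fermions, Chen, Guo and Zhang \cite{CGZ} treated Coulomb potentials, and Guo and Li
\cite{GL} treated two particles in traps with finitely many minima. A model with a nonlocal
Hartree interaction has since been analyzed by Li, Wu and Zeng \cite{LWZ}. The main theorem of
\cite{GLW} concerns the ring-shaped potential
\begin{equation}\label{V}
V(x)=\omega_1(r-A)^2+\omega_2x_3^2,\qquad r=\sqrt{x_1^2+x_2^2},\qquad
\omega_1,\,\omega_2,\,A>0 .
\end{equation}
To our knowledge its only proof so far is the original one, and \emph{our aim is to give a
much simpler proof}.

\begin{Theorem}[{\cite[Theorem 1.2]{GLW}}]\label{T2}
Let $V$ be the potential \eqref{V}, and assume that every optimizer of $a_N^*$ is full-rank.
Let $a_n\nearrow a_N^*$ and $\eps_n:=(a_N^*-a_n)^{\frac14}$. For each $n$, let $u^n$ be a
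minimizer of $I_{a_n}(N)$ which solves \eqref{NLS}, and let $x_n=(p_n,z_n)\in\R^2\times\R$ be
any global maximum point of $|u^n|^2$. Then, along a subsequence,
\begin{equation}\label{conv}
w^n:=\eps_n^{\frac32}u^n(\eps_n\cdot+x_n)\to w\quad\text{strongly in }\
H^1(\R^3,\CC^N)\cap L^\infty(\R^3,\CC^N),
\end{equation}
where $w\in\cS$ and $\g:=\g_w$ is an optimizer of $a_N^*$. Along the same subsequence,
\begin{equation}\label{loc}
x_n\to(p_0,0),\qquad \frac{|p_n|-|p_0|}{\eps_n}\to C_0,\qquad \frac{z_n}{\eps_n}\to C_1
\end{equation}
for some $p_0\in\R^2$ with $|p_0|=A$ and some $C_0,C_1\in\R$, and
\begin{equation}\label{en}
\frac{I_{a_n}(N)}{\eps_n^2}\to\inte\rho_\g^{\frac53}dx+
\inte\Big[\omega_1\Big(\frac{(x_1,x_2)\cdot p_0}{A}+C_0\Big)^2
+\omega_2(x_3+C_1)^2\Big]\rho_\g\,dx .
\end{equation}
\end{Theorem}

\begin{Remark}
The proof also expresses $C_0$ and $C_1$ through the center of mass of $\rho_\g$, and shows that
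the limit in \eqref{en} does not depend on the sequence. See Remark \ref{R}.
\end{Remark}

We now describe the three steps of the proof, and what each of them replaces in \cite{GLW}.

The first step is to show that $\eps=(a_N^*-a)^{\frac14}$ is the correct length scale. In
\cite[Section 3]{GLW}, this takes a non-sharp energy bound, a preliminary blow-up analysis at
the scale of the kinetic energy, and a case analysis of the geometry near the ring. We instead
rescale by $\eps$ from the outset, as Lewin, Nam and Rougerie \cite{LNR} do for bosons, so that
the energy becomes a sum of three non-negative terms. One trial state bounds all three from
above. Since the trap confines the variable $x_3$, Heisenberg's inequality in this single
variable gives the matching lower bound.

The second step is a uniform $H^2$ bound for the rescaled minimizers. Because $\Delta V$ is
bounded from above, it follows by expanding the square of the equation. This is a classical
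device from the theory of separation for Schr\"odinger operators (cf. \cite{EG,BH}). The bound
shows that the weak limit around a maximum point is nonzero, and it turns $L^2$ convergence
into \eqref{conv}. It takes the place of the vanishing lemma, the proof that the multipliers are
negative, the De Giorgi-Nash-Moser estimates, the uniform exponential decay and the change of
centers in \cite[Sections 3 and 4]{GLW}.

The third step is the $L^2$ convergence. In \cite{GLW}, following \cite{CGZ}, one passes to the
dual inequality for eigenvalue sums and excludes dichotomy by the spectral splitting and the
strict binding inequality of \cite{FGL24}. We stay with \eqref{a*} and apply it to both the weak
limit and the remainder. This is possible because their Gram matrices add up to the identity in
the limit. The argument is a matrix form of the method of Br\'ezis and Lieb \cite{BL}, which Phan
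\cite{Phan} used for scalar blow-up problems, and it is akin to the existence proof for
optimizers in \cite{FGL21}. Once the weak limit is known to be an optimizer, we use its full rank
and compare energies as in \cite{GLW}.

Section \ref{S2} collects two consequences of \eqref{a*}--\eqref{Qeq} and, for completeness, proves
Theorem \ref{T1} by a condensed form of the argument in \cite{GL,GLW}. The first two steps are
carried out in Section \ref{S3}. Section \ref{S4} contains the third step and the proof of Theorem
\ref{T2}. Throughout, $\|\cdot\|_2$ is the $L^2(\R^3)$ norm.

\section{Existence and Nonexistence of Minimizers}\label{S2}

In this section we prove Theorem \ref{T1}, after some preparation that is also needed later. Set
\[
D(u):=\inte|\nabla u|^2dx-a_N^*\inte|u|^{\frac{10}3}dx,\qquad
\cM:=\{Q\in\cS:\ D(Q)=0\}.
\]
Since $\|\g_u\|=\|G(u)\|$, the definition \eqref{a*} says that
\begin{equation}\label{LT}
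D(u)\ge\big(1-\|G(u)\|^{\frac23}\big)\|\nabla u\|_2^2\qquad
\text{for all }\ u\in H^1(\R^3,\CC^N),
\end{equation}
with equality for $u\ne0$ exactly when $\g_u$ is an optimizer. In particular, $D\ge0$ on $\cS$. By
\eqref{proj}, the set $\cM$ is nonempty if and only if some optimizer is full-rank. The decay of its
elements is well known (cf. \cite{FGL21}), and we recall the proof by Agmon's method \cite{Agmon}.

\begin{Lemma}\label{decay}
For every $Q\in\cM$ there is a $\delta>0$ such that $e^{\delta|x|}Q\in H^1(\R^3,\CC^N)$.
\end{Lemma}

\noindent{\bf Proof.}
After multiplying $Q$ by a constant unitary matrix, we may assume that \eqref{Qeq} holds with
$R=N$. As $H^1\subset L^{14/3}$, this equation gives $Q\in H^2$. Hence
$q:=\frac53a_N^*|Q|^{\frac43}$ is continuous and vanishes at infinity. Define $\delta>0$ by
$3\delta^2=|\hat\mu_N|$, and let $g_k:=e^{\delta\min\{|x|,k\}}$. Testing \eqref{Qeq} with
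$g_k^2Q_i$ and using $|\nabla g_k|\le\delta g_k$, we find
\[
\|\nabla(g_kQ_i)\|_2^2+\delta^2\|g_kQ_i\|_2^2
\le\inte(q+\hat\mu_i+2\delta^2)g_k^2|Q_i|^2dx
\le\inte(q-\delta^2)_+e^{2\delta|x|}|Q_i|^2dx .
\]
The last integral is finite because $(q-\delta^2)_+$ has compact support. Now let
$k\to\infty$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
(1). On $\cS$ we have $E_a(u)\ge(1-a/a_N^*)\|\nabla u\|_2^2+\|\sqrt Vu\|_2^2$, so minimizing
sequences are bounded in $\cH^N$. The space $\cH$ embeds compactly into $L^2\cap L^{10/3}$, because
$V\to\infty$ at infinity. Therefore a weak limit $u$ of a minimizing sequence lies in $\cS$ and is a
minimizer.

The function $|u|^{\frac43}\in L^{5/2}$ is infinitesimally form-bounded with respect to $-\Delta$.
Thus $H_V$ has an orthonormal basis of eigenfunctions $\phi_k$, with eigenvalues
$\mu_1\le\mu_2\le\cdots$, and $\mu_1$ is simple by \cite[Theorem 11.8]{LL}. The numbers
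$\theta_k:=\sum_i|\langle\phi_k,u_i\rangle|^2$ lie in $[0,1]$ and have sum $N$. For
$\phi:=(\phi_1,\cdots,\phi_N)$, the convexity of $t\mapsto t^{\frac53}$ gives
\[
0\ge E_a(u)-E_a(\phi)\ge\sum_{k\ge1}\mu_k\theta_k-\sum_{k\le N}\mu_k
=\sum_{k\le N}(\mu_N-\mu_k)(1-\theta_k)+\sum_{k>N}(\mu_k-\mu_N)\theta_k .
\]
Every term on the right is non-negative, and so must vanish. Hence the span of the $u_i$ contains
each $\phi_k$ with $\mu_k<\mu_N$ and is orthogonal to each $\phi_k$ with $\mu_k>\mu_N$. A change of
orthonormal basis in this span turns $u$ into a ground state.

(2). Fix $Q\in\cM$, a zero $y$ of $V$, and $\varphi\in C_c^\infty(B_2(0),[0,1])$ with $\varphi=1$ on
$B_1(0)$. By Lemma \ref{decay}, $\varphi(\cdot/\tau)Q=Q+O(e^{-\delta\tau})$ in $H^1$ as
$\tau\to\infty$, so this row vector has Gram matrix $G_\tau=\Id+O(e^{-\delta\tau})$. For large $\tau$,
the vector $Q^\tau:=\varphi(\cdot/\tau)Q\,G_\tau^{-1/2}$ thus belongs to $\cS$, and satisfies
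$|Q^\tau|\le2|Q|$ and $\|Q^\tau-Q\|_{H^1}=O(e^{-\delta\tau})$. The trial state
$\tau^{\frac32}Q^\tau(\tau(\cdot-y))$ yields
\[
I_a(N)\le\tau^2D(Q^\tau)+\tau^2(a_N^*-a)\inte|Q^\tau|^{\frac{10}3}dx
+\int_{|x|<2\tau}V\Big(y+\frac x\tau\Big)|Q^\tau|^2dx .
\]
The first term is $O(\tau^2e^{-\delta\tau})$, and the third tends to zero by dominated convergence. It
follows that $I_a(N)=-\infty$ for $a>a_N^*$ and, since $E_{a_N^*}\ge0$ on $\cS$, that
$I_{a_N^*}(N)=0$. By monotonicity in $a$,
\[
\lim_{a\nearrow a_N^*}I_a(N)=\inf_{u\in\cS}\,\inf_{a<a_N^*}E_a(u)=I_{a_N^*}(N).
\]
Finally, a minimizer $u$ of $I_{a_N^*}(N)$ would lie in $\cM$ and satisfy $V|u|^2=0$, so it would have
compact support. But the span of the $u_i$ would then contain the lowest eigenfunction $Q_1$ in
\eqref{Qeq}, which vanishes nowhere by \cite[Theorem 11.8]{LL}. This is a contradiction.\qed

\section{Energy and $H^2$ Estimates as $a\nearrow a_N^*$}\label{S3}

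From now on $V$ is the potential \eqref{V}. For $0<a<a_N^*$, $y\in\R^3$ and $u\in\cS$, define
\begin{equation}\label{scale}
\eps:=(a_N^*-a)^{\frac14},\qquad w(x):=\eps^{\frac32}u(\eps x+y),\qquad
U(x):=\eps^{-2}V(\eps x+y).
\end{equation}
The map $u\mapsto w$ is a bijection of $\cS$, and a change of variables gives
\begin{equation}\label{id}
\frac{E_a(u)}{\eps^2}=\frac{D(w)}{\eps^4}+\inte|w|^{\frac{10}3}dx+\inte U|w|^2dx,
\end{equation}
where all three terms on the right are non-negative. With $\omega:=\max\{\omega_1,\omega_2\}$, the
rescaled trap satisfies, for all $\eps$ and $y$,
\begin{equation}\label{U}
\big|\sqrt{U(x)}-\sqrt{U(0)}\big|\le\sqrt\omega\,|x|,\qquad
U(x)\ge\omega_2\Big(x_3+\frac{y_3}\eps\Big)^2,\qquad \Delta U\le6\omega .
\end{equation}
The first bound holds because $\sqrt V$ is the length of the vector
$(\sqrt{\omega_1}(r-A),\sqrt{\omega_2}\,x_3)$. The last one is meant in the sense of distributions. It
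holds because $V=\omega_1(r^2+A^2)+\omega_2x_3^2-2A\omega_1r$ and $r$ is a convex function of $x$.

This section is devoted to the following estimates.

\begin{Theorem}\label{T3}
Assume that some optimizer of $a_N^*$ is full-rank. There are constants $c,C>0$ with the following
property. If $a<a_N^*$ is close enough to $a_N^*$, if $u$ is a minimizer of $I_a(N)$ solving
\eqref{NLS}, and if $y\in\R^3$, then the function $w$ in \eqref{scale} satisfies
\begin{equation}\label{est}
c\le\inte|w|^{\frac{10}3}dx\le\frac{I_a(N)}{\eps^2}\le C\qquad\text{and}\qquad\|w\|_{H^2}\le C .
\end{equation}
\end{Theorem}

The $H^2$ bound rests on a linear estimate, in which the size of the potential plays no role.

\begin{Lemma}\label{sep}
Let $0\le W\in C(\R^3)$ satisfy $\Delta W\le K$ in distributions, for a constant $K\ge0$. If $v$ and
$f:=-\Delta v+Wv$ belong to $L^2(\R^3)$, then $v\in H^2(\R^3)$ and
\[
\|\Delta v\|_2^2\le\|f\|_2^2+K\|v\|_2^2 .
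\]
\end{Lemma}

\noindent{\bf Proof.}
If $v\in C_c^\infty(\R^3)$, then $-2\operatorname{Re}(\bar v\Delta v)=2|\nabla v|^2-\Delta|v|^2$, and so
\[
\|f\|_2^2=\|\Delta v\|_2^2+\|Wv\|_2^2+2\inte W|\nabla v|^2dx-\inte W\Delta|v|^2dx
\ge\|\Delta v\|_2^2-K\|v\|_2^2 .
\]
For general $v$, recall that $-\Delta+W$ is essentially self-adjoint on $C_c^\infty(\R^3)$ whenever
$0\le W\in L^2_{loc}(\R^3)$ \cite[Theorem X.28]{RS}. Hence there are $v_k\in C_c^\infty(\R^3)$ with
$v_k\to v$ and $(-\Delta+W)v_k\to f$ in $L^2$. The inequality for $v_k$ passes to the limit by weak lower
semicontinuity.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
We first apply \eqref{id} to a trial state, taking $y=(A,0,0)$ and a fixed $Q\in\cM$ in place of $w$.
Then $U(0)=0$, so \eqref{U} and Lemma \ref{decay} give
\[
\frac{I_a(N)}{\eps^2}\le\inte|Q|^{\frac{10}3}dx+\omega\inte|x|^2|Q|^2dx<\infty .
\]
Now let $u$ be the given minimizer and let $y$ be arbitrary. Each term in \eqref{id} is at most
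$\eps^{-2}I_a(N)\le C$. Therefore
\begin{equation}\label{kin}
\|\nabla w\|_2^2=a_N^*\inte|w|^{\frac{10}3}dx+O(\eps^4)\le C,\qquad\inte U|w|^2dx\le C .
\end{equation}
Heisenberg's inequality in the variable $x_3$ and the second bound in \eqref{U} yield
\[
N=\|w\|_2^2\le2\,\Big\|\Big(x_3+\frac{y_3}\eps\Big)w\Big\|_2\,\|\partial_3w\|_2\le C\|\nabla w\|_2 .
\]
In view of \eqref{kin}, this gives $\inte|w|^{\frac{10}3}dx\ge c$ for small $\eps$, and the first part of
\eqref{est} is proved.

In the new variables, \eqref{NLS} becomes
\[
-\Delta w_i+\eps^4Uw_i=f_i:=\Big(\frac53a|w|^{\frac43}+\eps^2\mu_i\Big)w_i,\qquad i=1,\cdots,N .
\]
Testing with $w_i$ and using \eqref{kin}, we get $|\eps^2\mu_i|\le C$. Since $w$ is bounded in
$H^1\subset L^{14/3}$, it follows that $\|f_i\|_2\le C$. Lemma \ref{sep}, with $W=\eps^4U$ and
$K=6\omega\eps^4$, then gives $\|\Delta w_i\|_2\le C$.\qed

\section{Concentration of Minimizers as $a\nearrow a_N^*$}\label{S4}

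In this section we prove Theorem \ref{T2}. The following lemma is the only place where we need every
optimizer to be full-rank.

\begin{Lemma}\label{cpt}
Assume that every optimizer of $a_N^*$ is full-rank. Let $w^n\in\cS$ satisfy $D(w^n)\to0$ and
$w^n\rightharpoonup w\ne0$ weakly in $H^2$. Then $w\in\cM$, and $w^n\to w$ strongly in
$H^1\cap L^\infty$.
\end{Lemma}

\noindent{\bf Proof.}
The remainder $v^n:=w^n-w$ is bounded in $H^2\subset L^\infty$, so the mean value theorem gives the
pointwise bound
\[
\Big||w^n|^{\frac{10}3}-|w|^{\frac{10}3}-|v^n|^{\frac{10}3}\Big|\le C|w||v^n| .
\]
The integral of the right side tends to zero, because $v^n$ is bounded in $L^2$ and tends to zero in
$L^2_{loc}$. The cross terms in $\|\nabla w^n\|_2^2$ and in $G(w^n)$ tend to zero by weak convergence. Thus
\begin{equation}\label{split}
D(w)+D(v^n)\to0\qquad\text{and}\qquad G(w)+G(v^n)\to\Id .
\end{equation}
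Gram matrices are non-negative, so the second limit shows that $\|G(w)\|\le1$ and
$\lim_n\|G(v^n)\|\le1$. Hence \eqref{LT} gives $\liminf_nD(v^n)\ge0$. By the first limit and \eqref{LT}
again,
\[
0\ge D(w)\ge\big(1-\|G(w)\|^{\frac23}\big)\|\nabla w\|_2^2\ge0 .
\]
Since $w\ne0$, this means that $\g_w$ is an optimizer of norm one. By \eqref{proj} and the hypothesis, it
is a projection of rank $N$. Therefore $G(w)=\Id$ and $w\in\cM$. Now \eqref{split} gives
$\|v^n\|_2^2=\Tr G(v^n)\to0$. Interpolating with the $H^2$ bound, we obtain $v^n\to0$ in $H^{7/4}(\R^3)$,
which embeds into $H^1\cap L^\infty$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Let $n$ be large. By Theorem \ref{T3} we have $u^n\in H^2$, so $|u^n|^2$ is continuous, vanishes at
infinity, and attains its maximum. Let $w^n$ and $U_n$ be given by \eqref{scale} with $a=a_n$ and $y=x_n$.
By \eqref{id} and \eqref{est}, we have $D(w^n)=O(\eps_n^4)$, and $w^n\rightharpoonup w$ weakly in $H^2$ along
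a subsequence. As $|w^n|$ is largest at the origin,
\[
c\le\inte|w^n|^{\frac{10}3}dx\le N|w^n(0)|^{\frac43}.
\]
Evaluation at a point is a bounded linear functional on $H^2(\R^3)$, and so $w(0)\ne0$. Lemma \ref{cpt}
now gives $w\in\cM$ and \eqref{conv}.

Next, \eqref{U} implies $U_n(0)\le2U_n(x)+2\omega$ for $|x|\le1$. Together with \eqref{kin}, this gives
\[
U_n(0)\int_{B_1(0)}|w^n|^2dx\le2\inte U_n|w^n|^2dx+2\omega N\le C .
\]
The integral on the left tends to $\int_{B_1(0)}|w|^2dx>0$. Hence
\[
U_n(0)=\omega_1\Big(\frac{|p_n|-A}{\eps_n}\Big)^2+\omega_2\Big(\frac{z_n}{\eps_n}\Big)^2
\]
is bounded, and \eqref{loc} holds along a further subsequence.

It remains to prove \eqref{en}. By \eqref{U} we now have $U_n(x)\le C(1+|x|^2)$. For each $p\in\R^2$, the
quotient $(|p_n+\eps_np|-|p_n|)/\eps_n$ tends to $p\cdot p_0/A$. Thus, for every $x\in\R^3$,
\[
U_n(x)\to U_\infty(x):=\omega_1\Big(\frac{(x_1,x_2)\cdot p_0}A+C_0\Big)^2+\omega_2(x_3+C_1)^2 .
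\]
Let $Q\in\cM$. Applying \eqref{id} with $y=x_n$, first to $w^n$ and then to $Q$, we obtain
\[
\inte\Big(|w^n|^{\frac{10}3}+U_n|w^n|^2\Big)dx\le\frac{I_{a_n}(N)}{\eps_n^2}
\le\inte\Big(|Q|^{\frac{10}3}+U_n|Q|^2\Big)dx .
\]
We use Fatou's lemma on the left, and dominated convergence with Lemma \ref{decay} on the right. Writing
$F(Q):=\inte\big(|Q|^{\frac{10}3}+U_\infty|Q|^2\big)dx$, we arrive at
\begin{equation}\label{F}
F(w)\le\liminf_{n\to\infty}\frac{I_{a_n}(N)}{\eps_n^2}
\le\limsup_{n\to\infty}\frac{I_{a_n}(N)}{\eps_n^2}\le F(Q)\qquad\text{for all }\ Q\in\cM .
\end{equation}
The choice $Q=w$ gives \eqref{en}.\qed

\begin{Remark}\label{R}
By \eqref{F}, the profile $w$ minimizes $F$ over $\cM$, and this set is invariant under rigid motions.
Comparing $w$ with its translates gives
\[
C_0=-\frac1N\inte\frac{(x_1,x_2)\cdot p_0}A\,\rho_\g\,dx,\qquad C_1=-\frac1N\inte x_3\,\rho_\g\,dx .
\]
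Moreover, a rigid motion transforms $U_\infty$ into $\omega_1x_1^2+\omega_2x_3^2$. The limit in \eqref{en} is
therefore the same for all sequences, and
\[
\lim_{a\nearrow a_N^*}\frac{I_a(N)}{(a_N^*-a)^{\frac12}}
=\min_{Q\in\cM}\inte\Big(|Q|^{\frac{10}3}+\big(\omega_1x_1^2+\omega_2x_3^2\big)|Q|^2\Big)dx .
\]
Related formulas for Bose gases and for the Hartree model appear in \cite{GZZ} and \cite{LWZ}.
\end{Remark}

\end{document}
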